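\documentclass[11pt]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sOh}{\tilde{\mathcal{O}}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\begin{document}

\title{A Short Elementary Proof of Granger's Theorem on\\
Irreducible Polynomials with Prescribed Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Granger expressed the number of elements of $\F_{q^n}$ whose first $l<p$ traces are prescribed as a
signed sum of $n$-th powers of algebraic integers, for $n$ coprime to the characteristic $p$, and showed
how to compute these algebraic integers efficiently. His proof rests on Weil's Riemann hypothesis for
curves and on the $p$-adic algorithm of Lauder and Wan. We give a short proof which assumes neither.
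The absolute values come from counting monomials and taking one average, and the algorithm is a fast
Fourier transform. The argument is the same for all $q$, lowers the running time, and needs $q-1$ times
fewer terms when $q \ne p$. We also correct a constant in the original statement for $q \ne p$.
\end{abstract}

%--------------------------------------

\section{Introduction}\label{sec:intro}

Let $\F_q$ be the field with $q=p^r$ elements, where $p$ is prime. The {\em prescribed coefficients
problem} asks how many monic irreducible polynomials of degree $n$ over $\F_q$ have given coefficients in
given positions. We consider the $l$ positions after the leading one. Carlitz~\cite{Carlitz} settled the
case $l=1$ in 1952 and Kuz'min~\cite{Kuzmin} the case $l=2$ in 1990. An algorithmic solution for all $l<p$
and $p \nmid n$ is due to Granger~\cite{Granger}.

It is convenient to count field elements instead. Write the characteristic polynomial of
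$a\in\F_{q^n}$ over $\F_q$ as
\[
h_a(x)=\prod_{i=0}^{n-1}(x-a^{q^i})=x^n+\sum_{j=1}^{n}(-1)^jT_j(a)\,x^{n-j}.
\]
For $n\ge l$ and $\vec{t}=(t_1,\ldots,t_l)\in(\F_q)^l$, the {\em prescribed traces problem} is to determine
\[
F_q(n,\vec{t})=\#\{a\in\F_{q^n}\mid T_j(a)=t_j \text{ for } 1\le j\le l\}.
\]
The numbers of irreducibles are recovered from these by M\"obius inversion~\cite[\S2.4]{Granger}.
We prove the following sharpened form of the main theorem of~\cite{Granger}.

\begin{theorem}\label{thm:main}
Let $q=p^r$ and $1\le l<p$, and put
\[
N=\frac{p-1}{q-1}\,\big(q^l(ql-q-l)+q\big).
\]
There are algebraic integers $\omega_1,\ldots,\omega_N$, possibly with repetitions, which have absolute
value $\sqrt q$ in every complex embedding and satisfy the following. To each
$\overline{n}\in\{1,\ldots,p-1\}$ and $\vec{t}\in(\F_q)^l$ correspond
$\upsilon_1,\ldots,\upsilon_N\in\{0,\pm1\}$, given explicitly by Eq.~(\ref{eq:upsilon}), such that
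\begin{equation}\label{eq:main}
F_q(n,\vec{t})=\frac{1}{q^l}\Big(q^n+\sum_{k=1}^N\upsilon_k\omega_k^n\Big)=q^{n-l}+\Oh(q^{n/2})
\end{equation}
whenever $n\ge l$ and $n\equiv\overline{n}\pmod p$. The $\omega_k$ can be computed deterministically in
$q^l\cdot\sOh(l^2p^3r^2)$ bit operations.
\end{theorem}
The conventions are those of~\cite{Granger}: $\sOh$ suppresses powers of the logarithm of its argument,
$\F_q$ is given by an irreducible polynomial over $\F_p$, and the $\omega_k$ are output as the reciprocal
roots of a list of integer polynomials, all roots of one polynomial receiving the same coefficient.

For $r=1$ this is~\cite[Theorem 1]{Granger}, except that the running time there is
$q^l\cdot\sOh(l^5p^4)$ and the $\omega_k$ there may depend on $\overline{n}$. For $r>1$ that theorem has
$(q-1)N$ terms, running time $q^{l+1}\cdot\sOh(l^5p^4r^3)$, and a factor $\frac{q-1}{p-1}$ in front of the
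sum. This factor is a slip for $\frac{1}{p-1}$, and as printed the statement is false for all $r,l\ge2$.
In~\S\ref{sec:factor} we give a counterexample and deduce the corrected statement from
Theorem~\ref{thm:main}. The absence of any factor in~(\ref{eq:main}) is what Problem~6
of~\cite{Granger} asks for.

The original proof inverts a $q^l\times q^l$ incidence matrix to pass to curves $y^q-y=g(x)$, and for
$r>1$ makes a second reduction to curves $y^p-y=g(x)$. It then quotes two substantial results: Weil's
theorem~\cite{Weil} for the number and size of the $\omega_k$, and the Lauder-Wan
algorithm~\cite{LauderWan} for their computation. A more direct route to exact formulae uses the
characters of Hayes~\cite{Hayes}. It was followed by Fomenko~\cite{Fomenko} and
Gorodetsky~\cite{Gorodetsky}, and by Gao, Kuttner and Wang~\cite{GKW}, who offer it as a computationally
simpler alternative to~\cite{Granger}. These works are the closest to ours, and Lemma~\ref{lem:L} and
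Eq.~(\ref{eq:hayes}) below are the classical starting point that we share with them
(cf.~\cite[\S2]{Gorodetsky}). Three parts of Theorem~\ref{thm:main} then remain: the absolute values, which
on this route are again quoted from Weil; the running time; and coefficients in $\{0,\pm1\}$ in place of
roots of unity. We prove each directly. Beyond undergraduate material, we assume only that integer
polynomials can be multiplied in quasi-linear time.

Several of the ideas are borrowed. Elementary proofs of Weil's bounds go back to Stepanov~\cite{Stepanov},
Schmidt~\cite{Schmidt} and Bombieri~\cite{Bombieri}. Our Lemma~\ref{lem:points} is Bombieri's argument, with
the Riemann-Roch theorem and the counting of zeros both replaced by a count of weighted monomials, of the
kind used in coding theory~\cite{HLP}. It thus involves no genus, irreducibility, derivatives or
multiplicities. The first half of the proof of Lemma~\ref{lem:RH} is standard~\cite[Chap.~6]{LN}. The second
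half avoids the functional equation by taking a mean square over a family, a familiar device for exponential
sums~\cite{Kowalski}. The transform in Lemma~\ref{lem:alg} is that of Yates~\cite{Yates}, and fast Fourier
transforms have long been applied to families of $L$-functions over number fields, see for
instance~\cite{Stopple}. The shape of the coefficients~(\ref{eq:upsilon}) is modelled on Granger's inverse
matrix.

The whole proof is in~\S\ref{sec:alg}, which ends with the comparison for $r>1$ and a small example.
In~\S\ref{sec:final} we note where the hypotheses enter and pose two questions.

%--------------------------------------

\section{The Main Algorithm}\label{sec:alg}

We attach a polynomial $L_f$ to each non-trivial additive character of $(\F_q)^l$ in~\S\ref{sec:transform},
find the size of its roots in~\S\ref{sec:RH}, and compute it in~\S\ref{sec:compute}. Throughout,
$\zeta=e^{2\pi i/p}$, the map $\Tr_n:\F_{q^n}\rightarrow\F_p$ is the absolute trace, and $[\,\cdot\,]$ is $1$
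if the enclosed statement holds and $0$ otherwise.

\subsection{A transform to character sums}\label{sec:transform}

For monic $h\in\F_q[x]$ let $t_j(h)$ and $s_j(h)$ be the $j$-th elementary symmetric function and the $j$-th
power sum of its roots, so that $t_j(h)=0$ for $j>\deg h$. Put $\vec{s}(h)=(s_1(h),\ldots,s_l(h))$. Whatever
the degree of $h$, Newton's identities read
\[
j\,t_j=\sum_{i=1}^{j}(-1)^{i-1}t_{j-i}\,s_i \qquad (j\ge1,\ t_0=1).
\]
As $l<p$, for each $d\le l$ they define a bijection $(t_1,\ldots,t_d)\leftrightarrow(s_1,\ldots,s_d)$ of
$(\F_q)^d$, which takes $\Oh(d^2)$ field operations to evaluate in either direction.

For $0\le d\le l$ let $\cF_d=\{f_1x+\cdots+f_dx^d\mid f_j\in\F_q\}$. For $f\in\cF_l$ and
$\vec{s}\in(\F_q)^l$ put $\langle f,\vec{s}\rangle=\Tr_1(f_1s_1+\cdots+f_ls_l)$. This pairing is
$\F_p$-bilinear and non-degenerate, and
\begin{equation}\label{eq:orth}
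\sum_{f\in\cF_d}\zeta^{\langle f,\vec{s}\rangle}=q^d\,[s_1=\cdots=s_d=0].
\end{equation}
Let $\chi_f(h)=\zeta^{\langle f,\vec{s}(h)\rangle}$ and define
\[
L_f(X)=\sum_{h\text{ monic}}\chi_f(h)X^{\deg h}=\sum_{k\ge0}b_k(f)X^k,\qquad
S_n(f)=\sum_{a\in\F_{q^n}}\chi_f(h_a)=\sum_{a\in\F_{q^n}}\zeta^{\Tr_n(f(a))}.
\]
If $\vec{s}$ corresponds to $\vec{t}$, then $F_q(n,\vec{t})$ counts the $a$ with $\vec{s}(h_a)=\vec{s}$.
Hence Eq.~(\ref{eq:orth}) with $d=l$ gives
\begin{equation}\label{eq:hayes}
q^lF_q(n,\vec{t})=q^n+\sum_{f\ne0}\zeta^{-\langle f,\vec{s}\rangle}S_n(f),
\end{equation}
where here and below `$f\ne0$' means $f\in\cF_l\setminus\{0\}$.

\begin{lemma}\label{lem:L}
Let $f\ne0$ have degree $d$. There are algebraic integers $\alpha_{f,1},\ldots,\alpha_{f,d-1}$ such that
\[
L_f(X)=\prod_{j=1}^{d-1}(1-\alpha_{f,j}X)\qquad\text{and}\qquad
S_n(f)=-\sum_{j=1}^{d-1}\alpha_{f,j}^n\quad\text{for all } n\ge1.
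\]
\end{lemma}
\begin{proof}
As $h$ runs over the monic polynomials of a degree $k\ge d$, the vector $(t_1(h),\ldots,t_d(h))$ takes every
value equally often, and hence so does $(s_1(h),\ldots,s_d(h))$. Thus $b_k(f)=0$. We take the
$\alpha_{f,j}$ to be the roots of the monic polynomial $X^{d-1}L_f(1/X)\in\Z[\zeta][X]$, allowing for now
that some may be zero.

Since $\vec{s}(hh')=\vec{s}(h)+\vec{s}(h')$, unique factorisation gives
$L_f=\prod_\pi(1-\chi_f(\pi)X^{\deg\pi})^{-1}$, the product being over the monic irreducibles. Comparing
coefficients of $X^n$ in $XL_f'/L_f$ yields
\[
-\sum_{j}\alpha_{f,j}^n=\sum_{\deg\pi\,\mid\,n}(\deg\pi)\,\chi_f(\pi^{n/\deg\pi}).
\]
The right hand side is $S_n(f)$, because the roots of these $\pi$ partition $\F_{q^n}$ and each root $a$ of
$\pi$ has $h_a=\pi^{n/\deg\pi}$. \qed
\end{proof}

\subsection{The size of the roots}\label{sec:RH}

We need only a crude one-sided bound, over fields of square order.

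\begin{lemma}\label{lem:points}
Let $1\le d<p$ and $\gamma=pd$, let $Q>2\gamma+1$ be a power of $p$, and let $K=\F_{Q^2}$. If $g\in K[x]$ has
degree $d$, then the set $C=\{(x,y)\in K^2\mid y^p-y=g(x)\}$ satisfies $\#C\le Q^2+(2\gamma+2)Q$.
\end{lemma}
\begin{proof}
Give the monomial $x^iy^j$ the weight $pi+dj$. Every integer $w\ge\gamma$ is the weight of some monomial
$M_w$, as one sees by choosing $0\le j<p$ with $dj\equiv w\pmod p$. Regard monomials as functions
$C\rightarrow K$, and let $V_w$ be the $K$-span of those of weight at most $w$, with $V_{-1}=0$. Every
function on $C$ is given by a polynomial, so $\dim V_w=\#C$ for large $w$.

Since $\gcd(p,d)=1$, two monomials of the same weight $w$ are linked by repeatedly exchanging $y^p$ for
$x^d$. On $C$, the function $y^p$ is a non-zero multiple of $x^d$ plus terms of smaller weight. The two
monomials are therefore non-zero multiples of each other modulo $V_{w-1}$. This has two consequences.
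\begin{enumerate}
\item[(a)] We have $\dim V_w\le\dim V_{w-1}+1$, and so $\dim V_w\le w+1$.
\item[(b)] If a monomial of weight $w$ lies in $V_{w-1}$, then $\#C\le w+\gamma$. Indeed, multiplying it by
$M_v$ shows that $V_{w+v}=V_{w+v-1}$ for every $v\ge\gamma$. Hence $\#C=\dim V_{w+\gamma-1}$, and (a) applies.
\end{enumerate}
Now let $(u,v)$ range over the $Q(Q+\gamma+1)$ pairs with $\gamma\le u<\gamma+Q$ and
$\gamma\le v\le2\gamma+Q$. The monomials $M_u^QM_v$ have weight at most $Q^2+\gamma Q+2\gamma$. As
$Q>2\gamma+1$, by (a) they satisfy a non-trivial relation $\sum\lambda_{u,v}M_u^QM_v=0$ on $C$, with
$\lambda_{u,v}\in K$. Raising it to the power $Q$, and using $a^{Q^2}=a$ for $a\in K$, we obtain
\[
\sum_{u,v}\lambda_{u,v}^Q\,M_uM_v^Q=0\quad\text{on } C.
\]
The weights $u+Qv$ in this relation are distinct, because the values of $u$ are distinct modulo $Q$. Let $w$
be the largest one whose coefficient is non-zero. The corresponding monomial lies in $V_{w-1}$, so (b) gives
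\[
\#C\le w+\gamma<(\gamma+Q)+Q(2\gamma+Q)+\gamma<Q^2+(2\gamma+2)Q,
\]
as required. \qed
\end{proof}

\begin{lemma}\label{lem:RH}
For all $f\ne0$ and $1\le j<\deg f$ we have $|\alpha_{f,j}|=\sqrt q$.
\end{lemma}
\begin{proof}
We first show that $|\alpha_{f,j}|^2\le q$. Fix $f$, and let $Q=q^m$ and $K=\F_{Q^2}$ with $m$ large. For
$c\in\F_p$ let $\nu_c=\#\{a\in K\mid\Tr_{2m}(f(a))=c\}$, and choose $\beta\in K$ of trace $c$. The map
$y\mapsto y^p-y$ sends $K$ onto the kernel of $\Tr_{2m}$ and is $p$-to-one. So Lemma~\ref{lem:points} with
$g=f-\beta$ gives $p\nu_c-Q^2\le(2\gamma+2)Q$. The $p$ numbers $p\nu_c-Q^2$ have sum zero, so each is
$\Oh(Q)$ in absolute value as $m\rightarrow\infty$. Therefore
\[
S_{2m}(f)=\frac1p\sum_{c\in\F_p}\zeta^c\,(p\nu_c-Q^2)=\Oh(q^m).
\]
By Lemma~\ref{lem:L} we have
\[
\sum_j\frac{\alpha_{f,j}^2X}{1-\alpha_{f,j}^2X}=-\sum_{m\ge1}S_{2m}(f)X^m,
\]
and the series converges for $|X|<1/q$. The left hand side has a pole at $\alpha_{f,j}^{-2}$ whenever
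$\alpha_{f,j}\ne0$, since summands with the same pole are equal and cannot cancel. Hence
$|\alpha_{f,j}|^2\le q$.

To obtain equality we average over all $f$ of a given degree $d\ge2$. The $q^{d-1}$ monic polynomials $h$ of
degree $d-1$ have distinct vectors $(s_1(h),\ldots,s_{d-1}(h))$. For $e\in\{d-1,d\}$, Eq.~(\ref{eq:orth})
therefore gives
\[
\sum_{f\in\cF_e}|b_{d-1}(f)|^2=\sum_{h,h'}\ \sum_{f\in\cF_e}\zeta^{\langle f,\vec{s}(h)-\vec{s}(h')\rangle}
=q^{d-1}\cdot\#\cF_e.
\]
Subtracting, we see that $|b_{d-1}(f)|^2=\prod_{j=1}^{d-1}|\alpha_{f,j}|^2$ has mean $q^{d-1}$ over
$\cF_d\setminus\cF_{d-1}$. No factor in any of these products exceeds $q$, so every factor equals $q$. \qed
\end{proof}

\subsection{Computing all the roots simultaneously}\label{sec:compute}

For $f\ne0$ the algorithm outputs
\begin{equation}\label{eq:P}
P_f(X)=\prod_{c\in\F_p^\times}L_{cf}(\zeta^{-c}X).
\end{equation}
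The factor indexed by $c$ is the image of $L_f(\zeta^{-1}X)\in\Z[\zeta][X]$ under the automorphism
$\zeta\mapsto\zeta^c$, so $P_f\in\Z[X]$.

We use fast multiplication in the following form, which results from Kronecker substitution and the
Sch\"onhage-Strassen algorithm~\cite[\S\S8.3--8.4]{vzGG}. Two polynomials in $\Z[z,X]$ with degrees less than
$D_1$ in $z$ and $D_2$ in $X$, and with coefficients of at most $H$ bits, can be multiplied deterministically
in $\sOh(D_1D_2H)$ bit operations.

\begin{lemma}\label{lem:alg}
The $q^l-1$ polynomials $P_f$ can be computed deterministically in $q^l\cdot\sOh(l^2p^3r^2)$ bit operations.
\end{lemma}
\begin{proof}
We calculate exactly in $\Z[z,X]/(z^p-1)$, where multiplication by a power of $z$ is a cyclic shift.

\smallskip\noindent{\em Step 1: tabulate.}
For each $\vec{s}\in(\F_q)^l$ find the corresponding $\vec{t}$ and record
\[
A(\vec{s})=\sum_{k=0}^{l-1}[t_{k+1}=\cdots=t_l=0]\,X^k
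=\sum_{\substack{h\text{ monic},\ \deg h<l\\ \vec{s}(h)=\vec{s}}}X^{\deg h}.
\]
This costs $q^l\cdot\sOh(l^2pr^2)$ bit operations.

\smallskip\noindent{\em Step 2: transform.}
We compute $\widehat A_f(z,X)=\sum_{\vec{s}}z^{\langle f,\vec{s}\rangle}A(\vec{s})$ for all $f\in\cF_l$. Let
$m=rl$. Index $\vec{s}$ by its coordinates in an $\F_p$-basis and $f$ by its coordinates in the dual basis, so
that the pairing becomes the dot product on $(\F_p)^m$. Replace the table $A$ by
\[
A'(\varphi,\sigma_1,\ldots,\sigma_{m-1})=\sum_{\sigma_m\in\F_p}z^{\varphi\sigma_m}A(\sigma_1,\ldots,\sigma_m).
\]
This transforms the last coordinate and moves it to the front, so $m$ such rounds produce $\widehat A$. At
every stage each entry is a sum of terms $z^iX^{\deg h}$, at most one for each monic $h$ of degree less than
$l$. It thus consists of $lp$ non-negative integers with sum less than $q^l$, and occupies
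$\Oh(l^2p\log q)$ bits. A round is $p$ sequential scans of the table, one for each $\varphi$, and uses only
shifts and additions. The total cost is $mp\,q^l\cdot\sOh(l^2p\log q)=q^l\cdot\sOh(l^3p^2r^2)$.

\smallskip\noindent{\em Step 3: multiply.}
For each $f\ne0$ multiply the $p-1$ elements $\widehat A_f(z^c,z^{-c}X)$, $c\in\F_p^\times$, along a balanced
binary tree, and write the result as $\sum_{i=0}^{p-1}B_i(X)z^i$. By Lemma~\ref{lem:L} we have
$\deg L_{cf}<l$, so $\widehat A_f(\zeta^c,X)=L_{cf}(X)$ and the result takes the value $P_f$ at $z=\zeta$.
Since $P_f\in\Z[X]$ and $1,\zeta,\ldots,\zeta^{p-2}$ are independent over $\Q$, we may output
$P_f=B_0-B_{p-1}$. A product of $k$ factors has degree less than $kl$ in $X$ and non-negative coefficients
less than $q^{kl}$. A level of the tree that forms $\Oh(p/k)$ products of at most $k$ factors therefore costs
$\sOh(kl^2p^2r)$, and the whole tree costs $\sOh(l^2p^3r)$.

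\smallskip\noindent
As $l<p$, each of the three steps is within the stated bound. \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main}:}
Let $\omega_1,\ldots,\omega_N$ be the reciprocal roots of all the $P_f$, that is, the algebraic integers
$\zeta^{-c}\alpha_{cf,j}$ for $f\ne0$, $c\in\F_p^\times$ and $1\le j<\deg f$. They are computed by
Lemma~\ref{lem:alg}. They have absolute value $\sqrt q$ by Lemma~\ref{lem:RH}, and the list is closed under
Galois conjugation because $P_f\in\Z[X]$. Its length is
\[
(p-1)\sum_{d=1}^{l}(d-1)(q^d-q^{d-1})=(p-1)\Big((l-1)q^l-\frac{q^l-q}{q-1}\Big)=N.
\]
Given $\overline{n}$ and $\vec{t}$, let $\vec{s}$ correspond to $\vec{t}$, and give every reciprocal root of
$P_f$ the coefficient
\begin{equation}\label{eq:upsilon}
\upsilon(f)=[\langle f,\vec{s}\rangle=0]-[\langle f,\vec{s}\rangle=\overline{n}]\in\{0,\pm1\}.
\end{equation}
Let $n\equiv\overline{n}\pmod p$. Applying Lemma~\ref{lem:L} and then replacing $f$ by $f/c$, we find
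\[
\sum_{k=1}^N\upsilon_k\omega_k^n
=-\sum_{f\ne0}\sum_{c\in\F_p^\times}\upsilon(f)\,\zeta^{-c\overline{n}}S_n(cf)
=\sum_{f\ne0}S_n(f)\sum_{c\in\F_p^\times}
\big([\langle f,\vec{s}\rangle=c\overline{n}]-[\langle f,\vec{s}\rangle=0]\big)\zeta^{-c\overline{n}}.
\]
The last inner sum equals $\zeta^{-\langle f,\vec{s}\rangle}$. Indeed, if $\langle f,\vec{s}\rangle\ne0$ then
only $c=\langle f,\vec{s}\rangle/\overline{n}$ contributes, and otherwise the sum is
$-(\zeta+\cdots+\zeta^{p-1})=1$. Comparison with Eq.~(\ref{eq:hayes}) now gives the exact formula
in~(\ref{eq:main}). Finally, $|S_n(f)|\le(l-1)q^{n/2}$ for $f\ne0$, so Eq.~(\ref{eq:hayes}) also gives
$|F_q(n,\vec{t})-q^{n-l}|\le(l-1)q^{n/2}$. \qed

\subsection{The original statement for $r>1$}\label{sec:factor}

Let $r>1$ and $\kappa=\frac{q-1}{p-1}$. The formula printed in~\cite[Theorem 1]{Granger} is
\begin{equation}\label{eq:printed}
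F_q(n,\vec{t})=\frac{1}{q^l}\Big(q^n+\kappa\sum_{k=1}^{(q-1)N}\upsilon_k\omega_k^n\Big).
\end{equation}
For $l=1$ the sum is empty and the factor is immaterial. For $l\ge2$ no choice of algebraic integers
$\omega_k$ and integers $\upsilon_k$ makes~(\ref{eq:printed}) hold in all cases. To see this take $n=l$, which is
coprime to $p$, and $\vec{t}=(1,0,\ldots,0)$. An element with these traces would have $h_a=x^{l-1}(x-1)$, which
is impossible since $0$ and $1$ are not conjugate. So $F_q(l,\vec{t})=0$, and the sum
in~(\ref{eq:printed}) would equal $-q^l/\kappa$. This is not an algebraic integer, as $\kappa>1$ is coprime
to $p$.

The slip occurs in the proof of~\cite[Theorem 1]{Granger} when $\#C_{\vec{i},\overline{n}}(\F_{q^n})$ is
evaluated: a quantity of the form $(q-1)q^n-\sum\omega^n$ is carried forward as $(q-1)(q^n-\sum\omega^n)$.
Once this is repaired, that proof yields~(\ref{eq:printed}) with $\frac1{p-1}$ in place of $\kappa$.

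The corrected statement follows at once from Theorem~\ref{thm:main}. Repeat each $\omega_k$ exactly $q-1$
times, keep the coefficient $\upsilon_k$ on $p-1$ of the copies, and put $0$ on the others. Writing out the
copies raises the cost to at most $q^{l+1}\cdot\sOh(l^2p^3r^2)$, which is within the original bound. Keeping
$\upsilon_k$ on a single copy gives the same statement with no factor at all.

\subsection{Example: $F_3(n,t_1,t_2)$}

Let $q=3$ and $l=2$, so that $N=12$ and $\vec{s}=(t_1,t_1^2+t_2)$. For linear $f$ we have $P_f=1$. For the six
quadratic $f$ we have $L_f=1+S_1(f)X$, and Eq.~(\ref{eq:P}) gives
\[
P_{x^2}=1+3X+3X^2,\qquad P_{x^2\pm x}=P_{-x^2}=1-3X+3X^2,\qquad P_{-x^2\pm x}=1+3X^2.
\]
Denote by $\rho_n^+$, $\rho_n^-$ and $\rho_n^0$ the sums of the $n$-th powers of the reciprocal roots of these
three polynomials, in order. For $\vec{t}=(0,1)$ we have $\langle f,\vec{s}\rangle=f_2$, so for $n\ge2$
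Eq.~(\ref{eq:upsilon}) gives
\[
F_3(n,0,1)=3^{n-2}-\frac19\cdot
\begin{cases}
\rho_n^++2\rho_n^- & \text{if } n\equiv1\pmod3,\\
\rho_n^-+2\rho_n^0 & \text{if } n\equiv2\pmod3.
\end{cases}
\]
For $n=2$ the value is $2$, accounting for the roots of $x^2+1$. For $n=4$ it is $12$, accounting for the
roots of $x^4+x^2+2$ and $x^4+x^2\pm x+1$.

%--------------------------------------

\section{Final Remarks and Open Problems}\label{sec:final}

The hypothesis $p\nmid n$ was used only in the last step of the proof, to trade the roots of unity in
Eq.~(\ref{eq:hayes}) for signs. That equation holds for every $n\ge l$, and Steps 1 and 2 compute all the
$L_f$ that it requires. The hypothesis $l<p$ is more deeply involved, since it is what identifies the
prescribed traces with power sums. We close with two questions.

\medskip\noindent{\bf Problem 1:}
For $l\ge p$ some of Hayes' characters have order greater than $p$. The sizes of the roots of their
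$L$-functions are known from Weil's theorem. Is there a count of monomials as short as
Lemma~\ref{lem:points} which determines them?

\medskip\noindent{\bf Problem 2:}
Step 2 stores a table with $q^l$ entries, whereas the method of~\cite{Granger} treats one curve at a time. Can
the running time of Theorem~\ref{thm:main} be attained with working space polynomial in $l$, $p$ and $r$?

\begin{thebibliography}{99}

\bibitem{Bombieri}
E.~Bombieri. Counting points on curves over finite fields (d'apr\`es S.~A.~Stepanov).
In {\em S\'eminaire Bourbaki 1972/73}, Lecture Notes in Math. 383, pages 234--241. Springer, 1974.

\bibitem{Carlitz}
L.~Carlitz. A theorem of Dickson on irreducible polynomials.
{\em Proc. Amer. Math. Soc.}, 3:693--700, 1952.

\bibitem{Fomenko}
M.~N. Fomenko. On some $L$-functions of a polynomial ring over a finite field.
{\em Algebra i Logika}, 35(4):476--495, 1996.

\bibitem{GKW}
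Z.~Gao, S.~Kuttner and Q.~Wang. Counting irreducible polynomials with prescribed coefficients over a finite
field. arXiv:2109.02000, 2021.

\bibitem{vzGG}
J.~von zur Gathen and J.~Gerhard. {\em Modern Computer Algebra}, third edition.
Cambridge University Press, 2013.

\bibitem{Gorodetsky}
O.~Gorodetsky. Irreducible polynomials over $\F_{2^r}$ with three prescribed coefficients.
arXiv:1805.07105, 2018.

\bibitem{Granger}
R.~Granger. On the enumeration of irreducible polynomials over $\mathrm{GF}(q)$ with prescribed coefficients.
{\em Finite Fields Appl.}, 57:156--229, 2019. We quote from the version at arXiv:1610.06878.

\bibitem{Hayes}
D.~R. Hayes. The distribution of irreducibles in $\mathrm{GF}[q,x]$.
{\em Trans. Amer. Math. Soc.}, 117:101--127, 1965.

\bibitem{HLP}
T.~H{\o}holdt, J.~H. van Lint and R.~Pellikaan. Algebraic geometry codes.
In {\em Handbook of Coding Theory}, volume~1, pages 871--961. Elsevier, 1998.

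\bibitem{Kowalski}
E.~Kowalski. {\em Exponential sums over finite fields: elementary methods}. Lecture notes, ETH Z\"urich.

\bibitem{Kuzmin}
E.~N. Kuz'min. A class of irreducible polynomials over a finite field.
{\em Dokl. Akad. Nauk SSSR}, 313(3):552--555, 1990.

\bibitem{LauderWan}
A.~G.~B. Lauder and D.~Wan. Computing zeta functions of Artin-Schreier curves over finite fields.
{\em LMS J. Comput. Math.}, 5:34--55, 2002.

\bibitem{LN}
R.~Lidl and H.~Niederreiter. {\em Finite Fields}, second edition. Cambridge University Press, 1997.

\bibitem{Schmidt}
W.~M. Schmidt. {\em Equations over Finite Fields: An Elementary Approach}.
Lecture Notes in Math. 536. Springer, 1976.

\bibitem{Stepanov}
S.~A. Stepanov. On the number of points of a hyperelliptic curve over a finite prime field.
{\em Izv. Akad. Nauk SSSR Ser. Mat.}, 33:1171--1181, 1969.

\bibitem{Stopple}
J.~Stopple. Computing $L$-functions with large conductor. arXiv:math/0306101, 2003.

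\bibitem{Weil}
A.~Weil. {\em Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent}. Hermann, 1948.

\bibitem{Yates}
F.~Yates. {\em The Design and Analysis of Factorial Experiments}. Imperial Bureau of Soil Science, 1937.

\end{thebibliography}

\end{document}
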